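\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\SAMP}{\mathrm{SAMP}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\cB}{\mathcal{B}}

\title{Dimension-free relative-error testing of Boolean halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In relative-error testing, distance from a function $f$ is measured as a fraction of its number of satisfying assignments, and the tester may both query $f$ and sample those assignments. Chen, De, Huang, Nadimpalli, Servedio and Yang recently gave sublinear relative-error testers for halfspaces over Gaussian space, as a step toward the Boolean hypercube. Over the hypercube, the published upper bounds are polynomial in the dimension $n$ or in $1/p$, where $p$ is the density of $f$.

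We give two testers for halfspaces over $\{0,1\}^n$ whose complexity is independent of $n$. The first makes $\poly(\log(2/p),1/\eps)$ oracle calls in expectation. It has one-sided error and needs no information about $p$. The second makes $\poly(1/\eps)\cdot 2^{O((\log N)^{1/3})}$ oracle calls when $f$ has at most $N$ satisfying assignments. For constant $\eps$, our results show that $n^{o(1)}$ calls suffice whenever $1/p$ or $N$ is at most $2^{n^{o(1)}}$.
\end{abstract}

\section{Introduction}

Under the usual notion of distance in property testing, every function with few satisfying assignments is close to the zero function, so a tester need not look at its structure. The \emph{relative-error} model of \cite{CDHLNSY25} was designed for such functions. Write $|f|$ for the number of satisfying assignments of a nonzero function $f:\{0,1\}^n\to\{0,1\}$, and $p=|f|/2^n$ for its density. We say that $f$ is \emph{$\eps$-far} from a class of functions if
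\[
 |f^{-1}(1)\,\triangle\, g^{-1}(1)|\ \ge\ \eps\,|f| \qquad\text{for every $g$ in the class.}
\]
A tester has a membership oracle $\MQ(f)$ and an oracle $\SAMP(f)$ that returns a uniformly random satisfying assignment. It must accept members of the class and reject $\eps$-far functions, each with probability at least $9/10$. Its complexity is the total number of oracle calls.

Conjunctions, decision lists, juntas and DNF formulas can be tested in this model at a cost polynomial in their standard-model cost \cite{CPPS25a,CPPS25b,CPPS26}. \emph{Halfspaces}, the functions $\one[w\cdot x\ge\theta]$, behave differently.

\medskip\noindent{\bf Halfspaces over the hypercube.}
In the standard model, halfspaces can be tested with $\poly(1/\eps)$ queries \cite{MORS10}. With relative error, $\tilde\Omega(\log n)$ calls are necessary \cite{CDHNSY26a}. Two upper bounds follow from earlier work. Running the standard tester with accuracy $\eps p$ costs $\poly(1/(\eps p))$ calls, and learning $f$ from its satisfying assignments \cite{DDS15} costs $\poly(n/\eps)$ calls. Neither is sublinear in $n$ when $p\le1/n$.

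\medskip\noindent{\bf Halfspaces over Gaussian space.}
The work closest to ours is \cite{CDHNSY26b}, which studies the Gaussian version of the problem as preparation for the Boolean one. Given an accurate estimate of $p$, it tests halfspaces with $\poly(\log(1/p),1/\eps)$ calls. Given only a lower bound $p_{\min}$ on $p$, it uses $\sqrt n\cdot\poly(\log(1/p_{\min}),1/\eps)$ calls. These testers rest on extremal properties shared by all Gaussian halfspaces of a given volume. Over the hypercube, halfspaces of the same density can be as different as a conjunction and a Hamming ball. Recent work on distribution-free and distribution-robust testing \cite{CFHPS26,CFHS26} uses other oracles and other notions of distance.

\subsection{Our contributions: dimension-free testers over the hypercube}

Our first result is a Boolean counterpart of the $\poly(\log(1/p),1/\eps)$ bound of \cite{CDHNSY26b}. It improves the known dependence on $1/p$ exponentially. Unlike the Gaussian testers, it never rejects a halfspace, and it is told nothing about $p$.

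\begin{theorem}[Testing in terms of the density]\label{thm:dense}
There is an algorithm that is given only $\eps$, $\SAMP(f)$ and $\MQ(f)$, and that has the following properties. It accepts every halfspace with probability $1$. It rejects every $f$ that is $\eps$-far from halfspaces with probability at least $9/10$. On every $f$ it makes $\poly(\log(2/p),1/\eps)$ oracle calls in expectation.
\end{theorem}

Some dependence on $p$ is unavoidable: since $p\ge2^{-n}$, the lower bound of \cite{CDHNSY26a} gives $\tilde\Omega(\log\log(1/p))$.

Theorem~\ref{thm:dense} gives nothing useful for the sparsest functions, where $\log(1/p)$ is close to $n$. Our second result covers these functions by a different method.

\begin{theorem}[Testing in terms of the number of satisfying assignments]\label{thm:sparse}
There is an algorithm that is given $\eps$, $\SAMP(f)$, $\MQ(f)$ and a bound $N\ge|f|$ with $4\le N\le 2^n$, and that tests whether $f$ is a halfspace or $\eps$-far from halfspaces using
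\[
 \poly(1/\eps)\cdot 2^{O\left(\min\left\{(\log N)^{1/3},\ \sqrt{\log n\cdot\log\log N}\right\}\right)}
\]
oracle calls.
\end{theorem}

\begin{corollary}
Fix $\eps>0$. Halfspaces over $\{0,1\}^n$ can be tested with $n^{o(1)}$ calls if $\min\{N,1/p\}\le2^{n^{o(1)}}$. For an absolute constant $c>0$, they can be tested with $o(n)$ calls if $\min\{N,1/p\}\le 2^{n^c}$.
\end{corollary}

\noindent{\bf What we do not prove.}
We do not determine the worst-case complexity as a function of $n$. Our bounds are not sublinear when both $\log|f|$ and $\log(1/p)$ are close to $n$, which is the range containing the hard instances of \cite{CDHNSY26a}. We bound oracle calls rather than running time, and we have not optimized the exponents of our polynomials.

\section{Technical overview}

\subsection{Random folding: overview of Theorem~\ref{thm:dense}}

Partition the variables at random into $m$ blocks, and make each variable a copy, or a negated copy, of one new variable for its block. We call the resulting $m$-variable function a \emph{fold} of $f$. This is the operation in Peres's bound on noise sensitivity \cite{Per04}. A fold of a halfspace is a halfspace. We prove a robust converse: if $f$ is far from halfspaces in relative distance, then so is its fold onto $m=\poly(\log(2/p)/\eps)$ variables.

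The proof separates the influential variables from the rest and compares degree-one Fourier weight with volume, as in \cite{MORS10}. Suppose that the fold is close to a halfspace. After fixing the influential variables, the rest of this halfspace has nearly the largest possible degree-one weight for its volume. Folding nearly preserves both quantities, so the same holds for $f$, and this forces $f$ to be close to a halfspace. The last implication follows the relative-error argument in \cite{CDHNSY26b}.

A function of $m$ variables can be tested by learning it, but the samples of $f$ do not lie in the fold. We therefore enlarge the fold to a grid with polynomially many values per block, and move each sample onto the grid one block at a time. This can fail if a block of a sample has almost no satisfying replacements. In that case, exchanging the block between two samples exhibits four points on which $f$ agrees with no halfspace.

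\subsection{Classes of unknown size: overview of Theorem~\ref{thm:sparse}}

When $f$ is very sparse, a sample is a small set, and most of its elements will never appear in another sample. We sort these elements into classes using a small random seed, in the manner of \cite{GGR98}. We then learn a halfspace that gives one weight to each class.

The difficulty is to check that this hypothesis does not accept far more points than $f$ does. To sample from the hypothesis we need the sizes of the classes, and samples do not reveal them. By exchanging elements we can measure the ratio between the frequencies of two classes, provided that it is at most some parameter $Q$. Multiplying such ratios, as in approximate counting \cite{JVV86}, gives all the sizes within each \emph{cluster} of classes. The ratios between clusters remain unknown, so we check the hypothesis separately for each way of distributing the elements of a set among the clusters.

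Classes in the $j$-th cluster have at least $Q^j$ members. Hence only the distributions with $\sum_j j a_j=O(1+\log N/\log Q)$ matter, where $a_j$ is the number of elements taken from cluster $j$. These correspond to integer partitions, so there are $2^{O(1+\sqrt{\log N/\log Q})}$ of them. Balancing this number against $\poly(Q)$ gives the exponent $1/3$.

\section{Preliminaries}

We assume that $\eps\le0.01$, and write $\mu$ for the uniform distribution on $f^{-1}(1)$. The symbols $c,C$ denote positive absolute constants, and $C_0$ is a sufficiently large one. For $g:\{\pm1\}^n\to\{0,1\}$, let $\hat g_1$ be the vector of degree-one Fourier coefficients and let $\Stab_\rho[g]=\sum_T\rho^{|T|}\hat g(T)^2$.

\begin{fact}[Level-1 inequality and small-set expansion; see \cite{OD14}]\label{fact:fourier}
If $\E g=v>0$, then $\|\hat g_1\|_2\le v\sqrt{2\ln(1/v)}$, and $\Stab_\rho[g]\le v^{2/(1+\rho)}$ for $0\le\rho\le1$.
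\end{fact}

In the next two facts, $y$ is uniform on $\{\pm1\}^m$, $\|W\|_2=1$ and $S=W\cdot y$. We write $\Psi(s)$ for the probability that a standard Gaussian is at least $s$. Hoeffding's inequality gives $\Pr[S\ge s]\le e^{-s^2/2}$ for $s\ge0$.

\begin{fact}[{From \cite[Theorem 1.4]{KK19}}]\label{fact:kk}
If $q=\Pr[S\ge t]$, then a coordinate of largest weight has influence at least $c\,\|W\|_\infty\min\{q,1-q\}$ on $\one[S\ge t]$.
\end{fact}

\begin{fact}[From \cite{JSW03}]\label{fact:cramer}
For $|s|<\|W\|_\infty^{-1/3}$, both $\Pr[S\ge s]$ and $\Pr[S>s]$ lie in the range $\big(1\pm C(1+|s|)^3\|W\|_\infty\big)\Psi(s)$.
\end{fact}

The theorem in \cite{JSW03} is stated for $s\ge0$, and the case $s<0$ follows by symmetry. Both of our testers also use the following form of learning from counterexamples \cite{MT94}.

\begin{lemma}\label{lem:learn}
Fix $d,R\ge2$ and $I\subseteq[d]$. Call $\one[\omega\cdot x\le\theta]$ \emph{admissible} if $\omega_k\ge0$ for all $k\in I$. There is a learner that, given a list of labeled points of $\{-R,\dots,R\}^d$, outputs a consistent admissible halfspace or reports that none exists. If each point added to the list is misclassified by the previous output, then at most $\poly(d,\log R)$ points are ever added.
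\end{lemma}
\begin{proof}
Consider the convex set of $(\omega,\theta)\in[-1,1]^{d+1}$ that satisfy all label and sign constraints strictly. It is nonempty if a consistent admissible halfspace exists, and Cramer's rule then shows that its volume is at least $(dR)^{-O(d^2)}$. The learner outputs its centroid. By Gr\"unbaum's theorem \cite{Gru60}, each counterexample multiplies the volume by at most $1-1/e$.
\end{proof}

\section{Testing by random folding: Proof of Theorem~\ref{thm:dense}}

In this section the domain is $\{\pm1\}^n$. Until Section~\ref{sec:unknown} we are given a number $L\ge2$, and we set
\[
 B=\lceil C_0L/\eps\rceil,\qquad \delta=B^{-20},\qquad m=B^{250}.
\]

\subsection{Random folds}

Choose $\pi:[n]\to[m]$ and $z\in\{\pm1\}^n$ uniformly. The \emph{fold} of $g$ is the function $G(y)=g\big((z_iy_{\pi(i)})_{i\in[n]}\big)$ on $\{\pm1\}^m$. The sets $\pi^{-1}(b)$ are the \emph{blocks}.

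\begin{lemma}\label{lem:moments}
Let $g$ be $\{0,1\}$-valued with mean $v\ge e^{-K}$, where $K\ge1$ and $4K^3\le m$. Then
\[
 \E_{\pi,z}(\E G-v)^2\le \frac{CK^2v^2}{m},\qquad
 \E_{\pi,z}\sum_b\Big(\hat G(b)-\sum_{\pi(i)=b}z_i\hat g(i)\Big)^2\le\frac{CK^3v^2}{m}.
\]
\end{lemma}
\begin{proof}
Let $T^\pi$ be the set of blocks that contain an odd number of elements of $T$. Then $\hat G(U)=\sum_{T:\,T^\pi=U}\hat g(T)\prod_{i\in T}z_i$. Put $\rho=\frac1m\sum_by_b$. Since $\E_\pi\prod_{b\in T^\pi}y_b=\rho^{|T|}$, we have $\Pr[T^\pi=\emptyset]=\E_y\rho^{|T|}$ and $\Pr[|T^\pi|=1]=m\E_y\rho^{|T|+1}$. By orthogonality in $z$, the two quantities are therefore at most
\[
 \E_y\sum_{|T|\ge2}|\rho|^{|T|}\hat g(T)^2\qquad\text{and}\qquad \E_y\Big[m|\rho|\sum_{|T|\ge3}|\rho|^{|T|}\hat g(T)^2\Big].
\]
If $|\rho|\le1/K$, Fact~\ref{fact:fourier} bounds the sum over $|T|\ge j$ by $(K|\rho|)^j\Stab_{1/K}[g]\le e^2v^2(K|\rho|)^j$. We then use $\E\rho^2=1/m$ and $\E\rho^4\le3/m^2$. The event $|\rho|>1/K$ has probability at most $2e^{-m/2K^2}$, and each sum is always at most $v\le e^Kv^2$. This event contributes at most $2mv^2e^{-m/4K^2}\le Cv^2/m$.
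\end{proof}

\subsection{Folding preserves relative distance}

\begin{theorem}\label{thm:fold}
Suppose that $p\ge e^{-L}$ and that $f$ is $\eps$-far from halfspaces. With probability at least $0.99$, the fold $F$ of $f$ satisfies $\Pr_y[F(y)\ne h(y)]>\delta p$ for every halfspace $h$.
\end{theorem}

\begin{proof}
Let $\chi=\hat f_1/p$, so that $\|\chi\|_2^2\le2L$. Let $H=\{i:|\chi_i|\ge B^{-40}\}$, so that $|H|\le B^{81}$. Let $\chi'$ be $\chi$ with the coordinates in $H$ set to zero. For $\eta\in\{\pm1\}^H$, let $p_\eta$ be the mean of $f\cdot\one[x_H=\eta]$, and let $\tilde p_\eta$ be the mean of the fold of this function. Write $\cB=[m]\setminus\pi(H)$, and let $\hat F_\cB$ be the restriction of $\hat F_1$ to $\cB$.

\medskip\noindent{\bf Good folds.}
We claim that with probability $1-O(1/B)$:
\begin{enumerate}
\item[(a)] $\pi$ is injective on $H$;
\item[(b)] $\sum_\eta|\tilde p_\eta-p_\eta|\le\delta p$;
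\item[(c)] $\|\hat F_\cB\|_2\le(\|\chi'\|_2+\delta)p$ and $\|\hat F_\cB\|_\infty\le B^{-19}p$.
\end{enumerate}
Item (a) fails with probability at most $|H|^2/m$. For (b), apply Lemma~\ref{lem:moments} with $K=B^{82}$ when $p_\eta\ge e^{-K}$, and use $\E|\tilde p_\eta-p_\eta|\le2p_\eta$ otherwise. The sum has expectation at most $CKp/\sqrt m+2^{|H|+1}e^{-K}\le\delta p/B$.

For (c), let $Y_b=\sum_{\pi(i)=b}z_i\chi'_i$. By Lemma~\ref{lem:moments} with $K=L$, the vector $\hat F_\cB/p$ is within Euclidean distance $\delta/2$ of $Y_\cB$, except with probability $O(1/B)$. The variable $\|Y\|_2^2$ has mean $\|\chi'\|_2^2$ and variance at most $8L^2/m$. Also $\E\sum_bY_b^4\le2LB^{-80}+12L^2/m\le B^{-79}$. By the inequalities of Chebyshev and Markov, with probability $1-O(1/B)$ we have $\|Y\|_2\le\|\chi'\|_2+\delta/2$ and $\|Y\|_\infty\le B^{-19.5}$. This gives (c).

Fix a fold satisfying (a)--(c), and suppose that some halfspace $h$ has $\Pr[F\ne h]\le\delta p$. We will contradict the assumption that $f$ is $\eps$-far.

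\medskip\noindent{\bf Setup.}
By (a), the bits $\eta_i=z_iy_{\pi(i)}$, $i\in H$, are uniform and independent of $y_\cB$. After a perturbation that does not change $h$, we can write
\[
 h=\one[S\ge t(\eta)],\qquad S=W\cdot y_\cB,\qquad\|W\|_2=1,
\]
with $t$ affine. Let $\bar t$ be $t$ clipped to $[-B,B]$, and let $h'=\one[S\ge\bar t(\eta)]$. By Hoeffding's inequality, $\Pr[h\ne h']\le2e^{-B^2/2}\le\delta p$. Define
\[
 q_\eta=\Pr[S\ge\bar t(\eta)],\qquad v_\eta=\Pr[f(x)=1\mid x_H=\eta].
\]
Item (b), and the level-1 inequality applied to the positive and negative parts of $h'-F$, give
\begin{equation}\label{eq:close}
 \E_\eta|v_\eta-q_\eta|\le3\delta p,\qquad\|\hat h'_1-\hat F_1\|_2\le B\delta p .
\end{equation}

\noindent{\bf The weights outside $H$ are small.}
The function $\one[q_\eta\ge1/2]$ is a threshold of $t(\eta)$, so it is a halfspace. It disagrees with $f$ with probability at most $3\delta p+\E\min\{q_\eta,1-q_\eta\}$. Since $f$ is $\eps$-far,
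\begin{equation}\label{eq:mixed}
 \E_\eta\min\{q_\eta,1-q_\eta\}\ge\eps p/2 .
\end{equation}
Let $b^*$ be a coordinate of largest weight in $W$. Every restriction of $h'$ is monotone in $y_{b^*}$ in the same direction, so Fact~\ref{fact:kk} and \eqref{eq:mixed} give $|\hat h'(b^*)|\ge c\eps p\|W\|_\infty$. By (c) and \eqref{eq:close}, $|\hat h'(b^*)|\le2B^{-19}p$. Hence $\|W\|_\infty\le B^{-17}$.

Next, (c) and \eqref{eq:close} give
\begin{equation}\label{eq:chow}
 p\|\chi'\|_2\ \ge\ \|\hat h'_\cB\|_2-2B\delta p\ \ge\ \E[h'S]-2B\delta p .
\end{equation}
We have $\E|S|\ge1/2$, because $\E S^4\le3$. If $s>0$, the mean of $S$ given $S\ge s$ is at least $\E|S|$. If $s\le0$, the same is true of the mean of $-S$ given $S<s$. Thus $\E[S\one[S\ge s]]\ge\frac12\min\{\Pr[S\ge s],\Pr[S<s]\}$ for every $s$. By \eqref{eq:mixed} and \eqref{eq:chow}, $\|\chi'\|_2\ge\eps/5$. Therefore the unit vector $u=\chi'/\|\chi'\|_2$ also satisfies $\|u\|_\infty\le B^{-17}$.

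\medskip\noindent{\bf Returning to $f$.}
Let $U=u\cdot x$, which is independent of $x_H$. By Fact~\ref{fact:cramer}, for $|s|\le2B$ the upper tails of both $S$ and $U$ at $s$ are $(1\pm B^{-13})\Psi(s)$. In particular $\E\Psi(\bar t)\le2p$. Integrating the tails from $\bar t$ to $2B$, and using Hoeffding's inequality beyond $2B$, we get
\[
 \E(U-\bar t)_+\le\E(S-\bar t)_++12B^{-12}p+\delta p .
\]
On the other hand, $\E[fU]=p\|\chi'\|_2$, so \eqref{eq:close} and \eqref{eq:chow} give
\[
 \E[f\cdot(U-\bar t)]\ \ge\ \E[h'\cdot(S-\bar t)]-5B\delta p\ =\ \E(S-\bar t)_+-5B\delta p .
\]
Let $g'=\one[U\ge\bar t(x_H)]$. Subtracting the two bounds,
\[
 \E\big[|g'-f|\cdot|U-\bar t|\big]=\E(U-\bar t)_+-\E[f\cdot(U-\bar t)]\le B^{-11}p .
\]
The derivative of $\ln\Psi$ is $O(B)$ in absolute value on $[-2B,2B]$. Hence the tail estimate for $U$ gives $\Pr[|U-\bar t|\le B^{-5}]=O(B^{-4})p$. It follows that $\Pr[g'\ne f]\le O(B^{-4})p+B^{-6}p$.

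Finally, the halfspace $g=\one[u\cdot x\ge t(x_H)]$ differs from $g'$ with probability at most $\delta p$. So $\Pr[g\ne f]<\eps p$, which is a contradiction.
\end{proof}

\subsection{The tester for a given bound on the density}

Set
\[
 \beta=\frac\delta8,\qquad\kappa=\frac{\beta}{300m},\qquad\gamma=\frac{\kappa^4}{3200m},\qquad q=\Big\lceil\frac1{\gamma\kappa^2}\Big\rceil .
\]
Given $\pi$, choose independent uniform strings $z_b^1,\dots,z_b^q$ on each block $b$. The \emph{grid} is $\Omega=\prod_b\Omega_b$, where $\Omega_b=\{\pm1\}\times[q]$ and the entry $(s,j)\in\Omega_b$ stands for the string $s z_b^j$. We regard $f$ as a function on $\Omega$, and write $\lambda$ for the uniform measure on $\Omega$. We encode $(s,j)$ by $s$ times the $j$-th unit vector, so that $\Omega\subseteq\{-1,0,1\}^{qm}$. Every halfspace on the cube restricts to a halfspace in this encoding.

To \emph{transport} a sample $x\sim\mu$, process $b=1,\dots,m$ in order. Query all $2q$ ways of replacing block $b$ of the current point by an entry of $\Omega_b$, and move to a uniformly random one that satisfies $f$. If none does, the transport gives no output.

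\medskip
\noindent\rule{\textwidth}{0.4pt}
\noindent\textbf{Algorithm 1:} \textsc{Fold-Test}$(L,\eps)$
\begin{enumerate}
\item Choose $\pi$. For each $b$, repeat $\lceil10/\kappa^2\rceil$ times: draw two samples, exchange their $b$-th blocks, and reject if neither resulting point satisfies $f$.
\item Choose the grid. Run the learner of Lemma~\ref{lem:learn} with $I=\emptyset$, starting from the empty list. Let $J=\poly(qm)$ bound its number of rounds, and let $k=\lceil\beta^{-1}\ln(200J)\rceil$. In each round:
\begin{enumerate}
\item Reject if there is no consistent halfspace. Otherwise let $h$ be the learner's output.
\item Transport $k$ fresh samples. Also query $k$ uniform points of $h^{-1}(1)\cap\Omega$, if this set is nonempty.
\item If $h\ne f$ at one of the resulting grid points, add that point to the list with label given by $f$. Otherwise accept.
\end{enumerate}
\end{enumerate}
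\noindent\rule{\textwidth}{0.4pt}
\medskip

The algorithm makes $\poly(L/\eps)$ oracle calls.

\begin{claim}[Completeness]
For every $L$, \textsc{Fold-Test} accepts every halfspace with probability $1$.
\end{claim}
\begin{proof}
An exchange preserves the sum of the two points, so at least one of them remains in the halfspace. In Step 2, $f$ itself is always consistent with the list.
\end{proof}

For soundness, let $d_b(x)$ be the probability that $f$ is $1$ after block $b$ of $x$ is replaced by a uniform string. Call $\pi$ \emph{flexible} if $\Pr_{x\sim\mu}[d_b(x)<\gamma]\le\kappa$ for every $b$.

\begin{lemma}\label{lem:flex}
If $p\ge e^{-L}$, then the probability that $\pi$ is not flexible and Step 1 does not reject is at most $0.02$.
\end{lemma}
\begin{proof}
Let $\rho_b$ be the density, with respect to the uniform measure, of block $b$ of a sample. By Fact~\ref{fact:fourier}, $\E_\pi\|\rho_b\|_2^2=\Stab_{1/m}[f]/p^2\le2$. So with probability $0.99$, every $b$ has $\|\rho_b\|_2^2\le200m$. Fix such a $\pi$ and a block $b$ that violates flexibility.

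If $d_b(x)<\gamma$, then by Cauchy--Schwarz, inserting block $b$ of an independent sample into $x$ satisfies $f$ with probability at most $\sqrt{200m\gamma}=\kappa^2/4$. Both samples have $d_b<\gamma$ with probability at least $\kappa^2$. Hence each repetition rejects with probability at least $\kappa^2/2$, and all of them miss with probability at most $e^{-5}<0.01$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\pi$ be flexible, and let $\sigma$ be the sub-probability measure on $\Omega$ produced by the transport. With probability $0.99$ over the grid, $\|\sigma-f\lambda/p\|_1\le\beta$.
\end{lemma}
\begin{proof}
Let $\lambda_b$ be the product measure that is uniform on $\Omega_1,\dots,\Omega_b$ in the first $b$ blocks and uniform on all strings in the others. Put $\sigma_b=f\lambda_b/p$. Then $\sigma_0=\mu$ and $\sigma_m=f\lambda/p$. Let $K_b$ be the $b$-th step of the transport.

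For an assignment $x$ to the blocks other than $b$, let $d=d_b(x)$, and let $\tilde d$ be the fraction of entries of $\Omega_b$ that complete $x$ to a satisfying assignment. When $\tilde d>0$, both $K_b\sigma_{b-1}$ and $\sigma_b$ are uniform on these entries given $x$. The masses they give to $x$ are the probability of $x$ times $d/p$ and times $\tilde d/p$, respectively. When $\tilde d=0$, both masses are zero.

The variable $\tilde d$ is an average of $q$ independent $[0,1]$-valued variables with mean $d$, so $\E|\tilde d-d|\le\min\{2d,\sqrt{d/q}\}$. Averaged over $\Omega_1,\dots,\Omega_{b-1}$, which are independent of $\Omega_b$, the assignment $x$ is uniform. Therefore
\[
 \E\|K_b\sigma_{b-1}-\sigma_b\|_1\le\E_{x\sim\mu}\min\big\{2,(q\,d_b(x))^{-1/2}\big\}\le3\kappa .
\]
No $K_b$ increases the $\ell_1$ norm. So $\E\|\sigma-\sigma_m\|_1\le3m\kappa=\beta/100$, and Markov's inequality applies.
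\end{proof}

\begin{claim}[Soundness]
If $p\ge e^{-L}$ and $f$ is $\eps$-far from halfspaces, then \textsc{Fold-Test} accepts with probability at most $1/10$.
\end{claim}
\begin{proof}
By Lemmas~\ref{lem:flex} and~\ref{lem:transport}, except with probability $0.03$, either Step 1 rejects or $\|\sigma-f\lambda/p\|_1\le\beta$. By the choice of $k$, except with probability $0.01$, an accepted hypothesis $h$ satisfies
\[
 \sigma(h=0)\le\beta\qquad\text{and}\qquad\lambda(h=1,f=0)\le\beta\,\lambda(h=1).
\]
Then $\lambda(f=1,h=0)\le2\beta p$ and $\lambda(f=1)\le(1+\beta)p$. It follows that $\lambda(f\ne h)\le4\beta p=\delta p/2$.

Selecting one index $j_b\in[q]$ in every block defines a fold of $f$, on which $h$ is a halfspace. The average error of $h$ over these selections is $\lambda(f\ne h)$. So at least half of them give a fold within distance $\delta p$ of a halfspace. But a random selection in a random grid is a random fold, so by Theorem~\ref{thm:fold} this happens with probability at most $0.02$.
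\end{proof}

\subsection{Removing the bound on the density}\label{sec:unknown}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $s_L$ be the probability that a sample still satisfies $f$ after each of its bits is flipped independently with probability $1/L$. For $j=1,2,\dots$, put $L=2^j$ and do the following.
\begin{enumerate}
\item Run \textsc{Fold-Test}$(L,\eps)$ independently $j+2$ times, and reject if any run rejects.
\item Use $O(j)$ calls to estimate $s_L$ within $0.1$, with failure probability at most $2^{-j}/20$. Accept if the estimate is at least $0.6$.
\end{enumerate}
A halfspace is never rejected. Suppose that $f$ is $\eps$-far. If $L<\ln(1/p)$, then Fact~\ref{fact:fourier} gives $s_L=\Stab_{1-2/L}[f]/p\le p^{1/L}<1/e$. If $L\ge\ln(1/p)$, then every run of \textsc{Fold-Test} is sound. In both cases stage $j$ accepts with probability at most $2^{-j}/20$. So $f$ is accepted with probability at most $1/20$.

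It remains to bound the cost. Let $g$ be a halfspace of density $v$, and let $G$ be its random fold onto $L$ variables. Flipping a random variable of $G$ at a random input flips each variable of $g$ independently with probability $1/L$. Since $G$ is unate, the probability that this changes the value from $1$ to $0$ is
\[
 \frac1L\,\E\|\hat G_1\|_1\le\frac1{\sqrt L}\,\E\|\hat G_1\|_2\le v\sqrt{2\ln(1/v)/L}.
\]
The last step uses the level-1 inequality and the concavity of $v\sqrt{\ln(1/v)}$.

If $f$ is not $\eps$-far, it differs from some such $g$ with probability at most $0.01p$, and so $s_L\ge0.8$ whenever $L\ge100\ln(e/p)$. Thus, for every $f$, each stage $j$ with $2^j\ge100\ln(e/p)$ halts with probability at least $1-2^{-j}$. Stage $j$ costs $\poly(2^j/\eps)$ calls. The algorithm therefore halts with probability $1$, and its expected cost is $\poly(\log(2/p),1/\eps)$.
\end{proof}

\section{Testing sparse functions: Proof of Theorem~\ref{thm:sparse}}

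In this section we identify points of $\{0,1\}^n$ with subsets of $[n]$. Let $\ell=\lceil\log_2N\rceil$, and let $Q\ge C_0\ell/\eps$ be an integer to be chosen at the end. Set
\[
 r=2\ell,\qquad R=2r,\qquad\gamma=\frac1{50R},\qquad\zeta=Q^{-4},\qquad M=\Big\lceil\frac{\ell}{\log_2Q}\Big\rceil+1 .
\]
Note that $Q^M\ge QN$ and $2M\le R\le Q$.

\medskip\noindent{\bf Normalization.}
Draw one sample, and negate variables so that it becomes the empty set. In a halfspace $\one[w\cdot x\ge\theta]$, every point between a satisfying assignment and a maximizer of $w\cdot x$ is satisfying. Hence any two satisfying assignments differ in at most $r$ coordinates.

The tester rejects as soon as it sees a sample with more than $r$ elements, and it treats $f$ as $0$ on all such sets. This has no effect on a halfspace. Suppose that $f$ is $\eps$-far. If more than an $\eps/10$ fraction of its satisfying assignments are too large, Step 1 below sees one with probability $0.99$. Otherwise the truncated function is $0.9\eps$-far, and the tester accepts $f$ with at most the probability that it accepts the truncated function. So we may assume that all satisfying assignments have at most $r$ elements, provided that we reject functions that are $0.9\eps$-far.

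\subsection{Items, classes and the algorithm}

Let $p_i=\Pr_{x\sim\mu}[i\in x]$, so that $\sum_ip_i\le r$. The tester keeps a set $H$ of \emph{explicit} coordinates. The coordinates $i\notin H$ with $p_i>0$ are \emph{items}.

A \emph{trial} draws $x\sim\mu$ and a uniform $j\in[r]$. If $x$ has at least $j$ items, the trial outputs its $j$-th item $i$ together with the \emph{context} $z=x\setminus\{i\}$. Each possible pair $(i,z)$ is output with probability $1/(r|f|)$.

The tester fixes a list of \emph{seed} contexts. The \emph{type} of an item $i$ is the number of seed contexts $z$ with $f(z\cup\{i\})=0$. The \emph{class} $C_k$ consists of the items of type $k$. Its \emph{mass} is $m_k=\sum_{i\in C_k}p_i$, and $\pi_k$ is the distribution $\pi_k(i)=p_i/m_k$ on $C_k$. Repeating trials until the item has type $k$ yields a draw from $\pi_k$, together with a context.

For items $i$ and $j$, let $P(i\to j)$ be the probability that $j\notin z$ and $f(z\cup\{j\})=1$, where $z$ is a uniformly random context of $i$. Counting the contexts shared by $i$ and $j$ gives
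\begin{equation}\label{eq:flux}
 p_i\,P(i\to j)=p_j\,P(j\to i).
\end{equation}
Let $P_{kl}=\E[P(i\to j)]$ for independent $i\sim\pi_k$ and $j\sim\pi_l$.

The tester will keep some of the classes. A \emph{composition} $c$ consists of a subset $c_H\subseteq H$ and a count $c_k\ge0$ for each kept class. We view it as an integer vector. Let $\phi(c)$ be the probability that, when $c_k$ items are drawn independently from $\pi_k$ for every $k$, the items are distinct and their union with $c_H$ satisfies $f$.

The kept classes will be grouped into clusters $1,\dots,D$, with $j(k)$ denoting the cluster of class $k$. The \emph{profile} of $c$ lists the total count in each cluster. Its \emph{level} is $\lev(c)=\sum_kj(k)c_k$, which depends only on the profile.

\medskip
\noindent\rule{\textwidth}{0.4pt}
\noindent\textbf{Algorithm 2:} \textsc{Sparse-Test}$(N,\eps)$
\begin{enumerate}
\item \emph{Explicit coordinates.} Let $H$ be the union of $Q^{41}$ samples. Run $Q^{20}$ trials, and take their contexts as the seeds. Add all coordinates of the seeds to $H$.
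\item \emph{Classes.} Compute estimates $\hat m_k$ within $Q^{-26}$ of $m_k$. Call $k$ \emph{large} if $\hat m_k\ge Q^{-22}$. For large $k,l$, compute estimates $\hat P_{kl}$ within $\zeta^2/10$ of $P_{kl}$. Keep the large classes with $\hat P_{kk}\ge1-\zeta^2$. Reject if the other classes have total estimated mass above $\eps/100$, or if $\hat P_{lk}<1-\zeta^2$ for some kept $k<l$.
\item \emph{Clusters.} Scan the kept classes by increasing type. The first one starts cluster $1$, receives $\hat p=1$, and is the \emph{anchor}. For each later class $l$, with current anchor $k$:
\begin{itemize}
\item if $\hat P_{kl}\ge1/(2Q)$, put $l$ in the current cluster and set $\hat p_l=\hat p_k\hat P_{kl}$;
\item otherwise, start a new cluster with $l$ and set $\hat p_l=1$;
\item in either case, make $l$ the anchor if $\hat P_{kl}<1/2$.
\end{itemize}
Reject if $Q^D>\min\{n,N\}$. Define $\hat V(c)=\prod_k(\hat m_k/\hat p_k)^{c_k}/c_k!$.
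\item \emph{Learning.} Run the learner of Lemma~\ref{lem:learn} on compositions, with nonnegative weights on the kept classes. Reject if it finds no consistent halfspace. For each hypothesis $h$, do the following, where $\hat\phi$ denotes an estimate within $\gamma/4$ of $\phi$.
\begin{enumerate}
\item Draw $Q^3$ samples. For each one whose items all lie in kept classes, compute its composition $c$. If $h(c)=0$ and $\hat\phi(c)\ge1-\gamma/2$, then $c$ is a counterexample with label $1$.
\item For each profile of level at most $2M$ on which $h$ is not identically $0$, draw $Q^3$ compositions with this profile and with $h(c)=1$, with probabilities proportional to $\hat V(c)$. If $\hat\phi(c)\le\gamma/2$, then $c$ is a counterexample with label $0$.
\item Add one counterexample to the list, or accept if none was found.
\end{enumerate}
\end{enumerate}
\noindent\rule{\textwidth}{0.4pt}
\medskip

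There are $\poly(Q)$ rounds, and fewer than $e^{O(Q)}$ estimates and draws in all. Each estimate can be made accurate with probability $1-e^{-Q^2}$ using $\poly(Q)$ calls. Each draw from a large class succeeds within $Q^{26}$ trials with the same probability, and the tester rejects if it does not. At most $rQ^{40}$ coordinates have $p_i>Q^{-40}$, and each is missed in Step 1 with probability at most $e^{-Q}$.

So with probability $0.99$ the run is \emph{good}: all estimates are accurate, all draws succeed, and every item has $p_i\le Q^{-40}$. In a good run,
\begin{equation}\label{eq:atom}
 \pi_k(i)\le2Q^{-18}\qquad\text{for every large class $k$ and every item $i$.}
\end{equation}

\subsection{The structure of the kept classes}

The three lemmas in this subsection hold for every $f$, in any good run that passes Step 2. Let $p_k^*$ be a median of $p_i$ under $\pi_k$, chosen among the values $p_i$. Define
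\[
 C_k^*=\{i\in C_k:e^{-\zeta}\le p_i/p_k^*\le e^\zeta\},\qquad n_k=|C_k^*|,\qquad V(c)=\prod_k\frac{n_k^{c_k}}{c_k!}.
\]

\begin{lemma}\label{lem:uniform}
For every kept class, $\pi_k$ is within total variation distance $O(\zeta)$ of the uniform distribution on $C_k^*$, and $n_k=(1\pm O(\zeta))\,m_k/p_k^*$. For kept $k<l$, we have $P_{kl}=p_l^*/p_k^*\pm O(\zeta)$.
\end{lemma}
\begin{proof}
By \eqref{eq:flux}, $P(i\to j)\le p_j/p_i$. So the move from $i$ to $j$ fails with probability at least $\zeta/2$ if $p_i>e^\zeta p_k^*$ and $p_j\le p_k^*$. The same holds if $p_i\ge p_k^*$ and $p_j<e^{-\zeta}p_k^*$. Since $1-P_{kk}\le2\zeta^2$, we get $\pi_k(C_k\setminus C_k^*)\le16\zeta$. This gives the first two assertions.

Let $\varrho=p_l^*/p_k^*$. For $i\in C_k^*$ and $j\in C_l^*$, \eqref{eq:flux} gives $P(i\to j)=(1\pm O(\zeta))\varrho\,P(j\to i)$. Since $P_{lk}\ge1-2\zeta^2$, averaging gives $P_{kl}=(1\pm O(\zeta))\varrho\pm O(\zeta)$. As $P_{kl}\le1$, we have $\varrho\le2$, and the last assertion follows.
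\end{proof}

\begin{lemma}\label{lem:clusters}
Step 3 does not reject, and $D\le M$. If $\lev(c)\le2M$, then $V(c)\ge Q^{\lev(c)}$. On any set of compositions with a common profile of level at most $2M$, the distributions proportional to $V$ and to $\hat V$ agree pointwise within a factor of $2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uniform}, each new anchor has $p^*$ at most $2/3$ times that of the previous anchor. If it starts a new cluster, the factor is at most $1/Q$. Any class has $p^*$ at most twice that of its anchor. Hence
\[
 1/N\le p_k^*\le2Q^{-40}Q^{-(j(k)-1)},\qquad\text{and so}\qquad n\ge n_k\ge Q^{j(k)+1}.
\]
This gives $Q^D\le\min\{n,N\}$ and $D\le M$. If $\lev(c)\le2M$, then every $c_k\le Q$, and $V(c)\ge\prod_k(n_k/Q)^{c_k}\ge Q^{\lev(c)}$.

There are $O(\ell)$ anchors, because $p^*$ decreases geometrically along them and is at least $1/N$. Each estimate multiplied into $\hat p_l$ is at least $1/(2Q)$, so it has relative error $O(Q\zeta)$. Hence $\hat m_k/\hat p_k=(1\pm O(\ell Q\zeta))\,n_k\,\alpha_{j(k)}$, where $\alpha_j$ is the value of $p^*$ for the first class of cluster $j$. The product of the factors $\alpha_{j(k)}^{c_k}$ depends only on the profile. The remaining factor in $\hat V(c)/V(c)$ is $1\pm O(R\ell Q\zeta)=1\pm O(1/Q)$.
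\end{proof}

Call a set \emph{regular} if all of its elements outside $H$ lie in the sets $C_k^*$ of kept classes. Define $\phi^*(c)$ in the same way as $\phi(c)$, but with the items drawn uniformly from the sets $C_k^*$. There are at most $V(c)$ regular sets with composition $c$, and exactly $V(c)\phi^*(c)$ of them satisfy $f$. If $c$ has at most $R$ items, then Lemma~\ref{lem:uniform} gives
\begin{equation}\label{eq:phis}
 |\phi(c)-\phi^*(c)|=O(R\zeta)\le\gamma/8 .
\end{equation}
The next lemma says that $f$ is nearly determined by the composition.

\begin{lemma}\label{lem:pure}
$\displaystyle\frac8\gamma\sum_cV(c)\,\phi^*(c)(1-\phi^*(c))\le\frac{|f|}{Q}$.
\end{lemma}
\begin{proof}
The quantity $\phi^*(c)(1-\phi^*(c))$ is the variance of a $\{0,1\}$-valued function on the product space $\prod_k(C_k^*)^{c_k}$. By the Efron--Stein inequality, it is at most the sum, over positions, of the probability that the value is $1$ and becomes $0$ when that position is resampled.

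Multiply by $V(c)$ and sum over $c$. The result is the sum, over regular satisfying assignments $x$ and items $i\in x$, of the probability that replacing $i$ by a uniform element of its set $C_k^*$ fails. By Lemma~\ref{lem:uniform}, this is at most
\[
 |f|\sum_{k\text{ kept}}m_k\big(1-P_{kk}+O(\zeta)\big)=O(r\zeta)|f| .
\]
Finally, $r\zeta/\gamma=O(\ell^2/Q^4)$.
\end{proof}

\subsection{Completeness}

In this subsection $f=\one[w(x)\le\theta]$, where $w(x)=\sum_{i\in x}w_i$. In a good run every item has $w_i>0$, since $w_i\le0$ would imply $p_i\ge1/2$. Define the \emph{slack} of a set $z$ to be $\theta-w(z)$. The type of $i$ is the number of seeds with slack less than $w_i$, so it is a nondecreasing function of $w_i$.

\begin{lemma}\label{lem:step2}
With probability at least $0.98$, the run is good and Step 2 does not reject.
\end{lemma}
\begin{proof}
By the $\eps$-net theorem for intervals \cite{HW87}, the seeds have the following property with probability $0.99$. If an interval contains no seed slack, then a trial outputs a context with slack in that interval with probability at most $Q^{-19}$. Enlarging $H$ only lowers such probabilities. Assume this property and a good run.

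By \eqref{eq:atom}, an item drawn from a large class already lies in a given context with probability at most $Q^{-16}$. Apart from such collisions, replacing an item by one of smaller type always succeeds. So $\hat P_{lk}\ge1-\zeta^2$ for all kept $k<l$.

The classes that are not large have total estimated mass at most $(Q^{20}+1)Q^{-22}$. It remains to bound the mass of the large classes that are not kept. Let $w_k^-$ and $w_k^+$ be the smallest and largest weights in $C_k$. Apart from collisions, a move within $C_k$ can fail only if the slack of the context lies in $[w_k^-,w_k^+)$. This interval contains no seed slack.

Let $G(s)$ be the number of sets with slack at least $s$. Call $k$ \emph{steep} if $G(w_k^-)>(1+\zeta^2/10)\,G(w_k^+)$. The intervals $[w_k^-,w_k^+]$ are disjoint, and on them $G$ is nonincreasing with values in $[1,N]$. So there are at most $20\ell/\zeta^2$ steep classes.

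Suppose that $k$ is large and not steep, and let $i\in C_k$. Every set counted by $G(w_i)$ is either a context of $i$ or a satisfying assignment containing $i$. Hence $i$ has at least $G(w_i)/2$ contexts. At most $G(w_k^-)-G(w_k^+)\le\zeta^2G(w_i)/10$ of them have slack in $[w_k^-,w_k^+)$. Therefore $1-P_{kk}\le\zeta^2/5+Q^{-16}$, and $k$ is kept.

Suppose instead that $k$ is large and not kept. The property of the seeds gives
\[
 0.9\,\zeta^2m_k\le m_k(1-P_{kk})\le rQ^{-19}+m_kQ^{-16},
\]
so $m_k\le2rQ^{-11}$. All such classes are steep, so their total mass is at most $40\ell rQ^{-3}$. Altogether, the classes that are not kept have estimated mass $O(1/Q)\le\eps/100$.
\end{proof}

Items of the same class can have different weights. The next lemma finds a single weight for each class, with no assumption on the margin of $f$.

\begin{lemma}\label{lem:average}
In a good run there is an admissible halfspace $h^*$ on compositions with the following property. For every $c$ with at most $R$ items, $h^*(c)=1$ implies $\phi(c)\ge\gamma$, and $h^*(c)=0$ implies $\phi(c)\le1-\gamma$.
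\end{lemma}
\begin{proof}
Put $\kappa=1/(2R)$. For a kept class, let $X=w_i$ with $i\sim\pi_k$. Choose $a\le b$ such that
\[
 \Pr[X<a]\le\kappa\le\Pr[X\le a]\qquad\text{and}\qquad\Pr[X>b]\le\kappa\le\Pr[X\ge b].
\]
Let $X'$ be $X$ clipped to $[a,b]$, and let $\omega_k=\E X'>0$. Then $\mathrm{Var}(X')\ge\kappa(b-a)^2/2$, and so $\E(X'-\omega_k)^4\le(2/\kappa)\mathrm{Var}(X')^2$. Define
\[
 h^*(c)=\one\Big[w(c_H)+\sum_k\omega_kc_k\le\theta\Big].
\]

Draw the items for $c$, and let $Z$ be the sum of their clipped weights minus its mean. Then $\E Z^4\le(3+2/\kappa)(\E Z^2)^2\le5R(\E Z^2)^2$. If $Z$ is not identically zero, the fourth moment method \cite{Ber97} gives
\[
 \Pr[Z\le0]\ \ge\ \frac{(\E|Z|)^2}{4\,\E Z^2}\ \ge\ \frac{(\E Z^2)^2}{4\,\E Z^4}\ \ge\ \frac1{20R}.
\]
The final bound is trivial if $Z$ is identically zero. With probability at least $1/2$, no drawn weight exceeds the upper clipping point of its class. This event and the event $Z\le0$ are both decreasing in the weights. By Harris's inequality \cite{Har60}, they hold together with probability at least $1/(40R)$. The true weights then sum to at most $\sum_k\omega_kc_k$.

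By \eqref{eq:atom}, the items are distinct except with probability $2R^2Q^{-18}$. So $h^*(c)=1$ implies $\phi(c)\ge1/(50R)=\gamma$. The symmetric argument shows that the true weights sum to at least $\sum_k\omega_kc_k$ with probability at least $1/(40R)$, which gives the second implication.
\end{proof}

\begin{claim}[Completeness]
\textsc{Sparse-Test} accepts every halfspace with probability at least $9/10$.
\end{claim}
\begin{proof}
By Lemmas~\ref{lem:step2} and~\ref{lem:clusters}, with probability $0.98$ the run is good and reaches Step 4. Every counterexample has at most $R$ items. Those with label $1$ have $\phi>1-\gamma$, and those with label $0$ have $\phi<\gamma$. By Lemma~\ref{lem:average}, $h^*$ is consistent with all of them. So the learner never reports failure, and the algorithm accepts.
\end{proof}

\subsection{Soundness}

\begin{claim}[Soundness]
If $f$ is $0.9\eps$-far from halfspaces, then \textsc{Sparse-Test} accepts with probability at most $1/10$.
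\end{claim}
\begin{proof}
Each check in Step 4 uses $Q^3$ fresh draws, so it misses a set of probability more than $1/Q$ with probability at most $e^{-Q^2}$. Hence, except with probability $0.02$, an accepting run is good and its final hypothesis $h$ has these two properties.
\begin{enumerate}
\item[(i)] With probability at most $1/Q$, a sample has all its items in kept classes and has a composition with $h(c)=0$ and $\phi(c)\ge1-\gamma/4$.
\item[(ii)] In every profile of level at most $2M$, the compositions with $h(c)=1$ and $\phi(c)\le\gamma/4$ carry at most a $1/Q$ fraction of the $\hat V$-weight of those with $h(c)=1$.
\end{enumerate}
We show that such an $h$ cannot exist. Define a halfspace $g$ on the cube as follows. It has the threshold of $h$, and the weights of $h$ on $H$. Each item of a set $C_k^*$ gets the weight that $h$ gives to class $k$. Every other coordinate gets a weight so large that $g$ rejects all sets containing it. Thus $g$ accepts exactly the regular sets whose composition satisfies $h$.

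\medskip\noindent\emph{Points with $f=1$ and $g=0$.}
The classes that are not kept have mass at most $\eps/50$. So by Lemma~\ref{lem:uniform}, a sample fails to be regular with probability at most $\eps/50+O(r\zeta)$. By Lemma~\ref{lem:pure}, at most $|f|/Q$ regular satisfying assignments have a composition with $\phi^*<1-\gamma/8$. By \eqref{eq:phis} and (i), at most $|f|/Q$ of the remaining regular ones are rejected by $g$. The total is at most $(\eps/50+3/Q)|f|$.

\medskip\noindent\emph{Points with $f=0$ and $g=1$.}
Summing over compositions with $h(c)=1$ and $\lev(c)\le2M$, define
\[
 A=\sum_cV(c),\qquad E=\sum_cV(c)(1-\phi^*(c)).
\]
By \eqref{eq:phis}, (ii) and Lemma~\ref{lem:clusters}, the compositions with $\phi^*\le\gamma/8$ contribute at most $2A/Q$ to $E$. By Lemma~\ref{lem:pure}, the others contribute at most $|f|/Q$. Also $A-E\le|f|$, since $A-E$ counts satisfying assignments. It follows that
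\[
 A\le2|f|\qquad\text{and}\qquad E\le5|f|/Q .
\]

We claim that $h$ accepts no composition of level above $2M$. Suppose that it does, and remove items one at a time. The class weights are nonnegative, so $h$ continues to accept. Each removal lowers the level by at most $D\le M$, so we reach a composition with level in $(M,2M]$. By Lemma~\ref{lem:clusters} it has $V(c)\ge Q^M\ge QN>2|f|$, which contradicts the bound on $A$.

Therefore at most $E$ points have $g=1$ and $f=0$. In total $f$ and $g$ disagree on at most $(\eps/50+8/Q)|f|<0.9\eps|f|$ points, a contradiction.
\end{proof}

\noindent{\bf Complexity analysis.}
The algorithm makes $\poly(Q)$ oracle calls times the number of profiles of level at most $2M$. Such a profile is a vector $(a_1,\dots,a_D)$ of nonnegative integers with $\sum_jja_j\le2M$, so it describes a partition of an integer that is at most $2M$. By the Hardy--Ramanujan bound \cite{HR18}, there are $2^{O(\sqrt M)}$ of them. Taking
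\[
 Q=\big\lceil\max\{C_0\ell/\eps,\ 2^{\ell^{1/3}}\}\big\rceil
\]
gives $M=O(\ell^{2/3})$, and a total of $\poly(1/\eps)\cdot2^{O(\ell^{1/3})}$ calls.

The number of profiles is also at most $(2M+1)^D\le(4\ell+1)^{\log n/\log Q}$. Taking
\[
 Q=\big\lceil\max\{C_0\ell/\eps,\ 2^{\sqrt{\log n\cdot\log\ell}}\}\big\rceil
\]
and using $\ell\le n$ gives a total of $\poly(1/\eps)\cdot2^{O(\sqrt{\log n\cdot\log\ell})}$ calls. The tester uses whichever choice gives the smaller bound. This proves Theorem~\ref{thm:sparse}. \qed

\begin{thebibliography}{CDHLNSY25}
\small
\bibitem[Ber97]{Ber97} B.~Berger. The fourth moment method. \emph{SIAM J. Comput.} 26, 1997.
\bibitem[CDHLNSY25]{CDHLNSY25} X.~Chen, A.~De, Y.~Huang, Y.~Li, S.~Nadimpalli, R.~Servedio and T.~Yang. Relative-error monotonicity testing. \emph{SODA}, 2025. arXiv:2410.09235.
\bibitem[CDHNSY26a]{CDHNSY26a} X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~Servedio and T.~Yang. Halfspaces are hard to test with relative error. \emph{SODA}, 2026. arXiv:2511.06171.
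\bibitem[CDHNSY26b]{CDHNSY26b} X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~Servedio and T.~Yang. Sublinear-query relative-error testing of halfspaces. arXiv:2604.01557, 2026.
\bibitem[CFHPS26]{CFHPS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, S.~Patel and R.~Servedio. Distribution-free halfspace testing with samples. arXiv:2608.11346, 2026.
\bibitem[CFHS26]{CFHS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms and R.~Servedio. Distribution-robust halfspace testing. arXiv:2611.27062, 2026.
\bibitem[CPPS25a]{CPPS25a} X.~Chen, W.~Pires, T.~Pitassi and R.~Servedio. Relative-error testing of conjunctions and decision lists. arXiv:2504.08987, 2025.
\bibitem[CPPS25b]{CPPS25b} X.~Chen, W.~Pires, T.~Pitassi and R.~Servedio. Testing juntas and junta subclasses with relative error. arXiv:2504.09312, 2025.
\bibitem[CPPS26]{CPPS26} X.~Chen, W.~Pires, T.~Pitassi and R.~Servedio. DNF formulas are efficiently testable with relative error. arXiv:2601.16076, 2026.
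\bibitem[DDS15]{DDS15} A.~De, I.~Diakonikolas and R.~Servedio. Learning from satisfying assignments. \emph{SODA}, 2015.
\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
\bibitem[Gr\"u60]{Gru60} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10, 1960.
\bibitem[Har60]{Har60} T.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem[HR18]{HR18} G.~H.~Hardy and S.~Ramanujan. Asymptotic formulae in combinatory analysis. \emph{Proc. London Math. Soc.} 17, 1918.
\bibitem[HW87]{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem[JSW03]{JSW03} B.-Y.~Jing, Q.-M.~Shao and Q.~Wang. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2003.
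\bibitem[JVV86]{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem[KK19]{KK19} N.~Keller and O.~Klein. Biased halfspaces, noise sensitivity, and local Chernoff inequalities. \emph{Discrete Analysis} 2019:13.
\bibitem[MORS10]{MORS10} K.~Matulef, R.~O'Donnell, R.~Rubinfeld and R.~Servedio. Testing halfspaces. \emph{SIAM J. Comput.} 39, 2010.
\bibitem[MT94]{MT94} W.~Maass and G.~Tur\'an. How fast can a threshold gate learn? In \emph{Computational Learning Theory and Natural Learning Systems}, MIT Press, 1994.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Per04]{Per04} Y.~Peres. Noise stability of weighted majority. arXiv:math/0412377, 2004.
\end{thebibliography}

\end{document}
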